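\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Pl{\mathbb{P}^1}
\def\Oc{{\mathcal O}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\Hb{\overline{{\mathcal H}}}
\def\Mb{\overline{{\mathcal M}}}
\def\Pic{{\rm Pic}}
\def\e{\epsilon}

\begin{document}
\title[Hodge class and admissible covers]{Hodge class on the space of admissible covers via the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kokotov, Korotkin and Zograf expressed the Hodge class on the space of admissible covers of the projective line through the boundary divisors. We obtain their formula by taking the determinant of a four-term complex on the product of a cover and its Galois closure. The K\"unneth formula gives the class of this determinant, and a Hilbert series gives its order along the boundary. The proof uses no theta functions, no intersection theory and no Grothendieck--Riemann--Roch theorem. Mumford's relation $12\lambda=\kappa+\delta$ comes out as a corollary.
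\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Harris and Mumford compactified the Hurwitz space of simply branched covers of $\Pl$ by means of admissible covers \cite{HM}. The resulting space is a correspondence between the moduli spaces of stable curves and of pointed rational curves, and to transport divisors along it one needs to know its Hodge class $\lambda$. Kokotov, Korotkin and Zograf wrote $\lambda$ as an explicit combination of boundary divisors \cite[Theorem 3]{KKZ}. In degree two their formula goes back to Cornalba and Harris \cite{CH}.

The proof in \cite{KKZ} is analytic. It rests on an expression for the isomonodromic tau function through the theta function and the prime form, on their modular properties, and on the degeneration of the Bergman bidifferential. The simplest earlier proof known to us is due to van der Geer and Kouvidakis \cite{GK}. They take Mumford's relation $12\lambda=\kappa+\delta$ from the Grothendieck--Riemann--Roch theorem, as in \cite{M}, and compute $\kappa$ by intersection theory and the tautological relations on $\Mb_{0,n}$. Related results for Galois covers use the Lefschetz--Riemann--Roch theorem \cite{JK} or torus localization \cite{COS}.

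Here we deduce the formula from the fact that a cover splits over its Galois closure. Let $f:C\to\Pl$ have degree $d$, and let $h:Z\to\Pl$ be its Galois closure, of degree $N$ and with Hodge class $\lambda_Z$. The curve $f(x)=h(y)$ in $C\times Z$ is a union of $d$ copies of $Z$. As long as the branch points are finite and distinct, its determinant of cohomology is therefore $d\lambda_Z$, whereas the K\"unneth formula gives $N\lambda+d\lambda_Z$. So $N\lambda=0$ there, up to torsion. When branch points collide, the discrepancy is read off from a Hilbert series, and the denominator 12 comes from expanding $1/(e^s-1)$. Besides the structure of admissible covers, we need only the Riemann--Hurwitz formula, basic coherent cohomology and determinants of complexes. In particular, the one deep ingredient of \cite{GK}, Mumford's relation, is not an input of the argument but a consequence of it.

Several ideas are borrowed. The plan of constructing a section, testing it on a family with rescaled branch points, and correcting it by the Vandermonde determinant is that of \cite{KKZ}. Passing to the Galois closure is the classical way to see that $f_*\Oc$ has torsion Chern classes when $f$ is unramified (see \cite{FM} for much finer results). Hilbert series are a standard tool for surface singularities with a $\C^*$-action \cite{P}. We have not seen the complex (\ref{K}) below used for this purpose.

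Section 2 constructs the determinantal section and identifies the line bundle it belongs to. In Section 3 we find its order along the boundary (Theorem 1) and deduce the formula for the Hodge class (Theorem 2). The section ends with some comments and the corollary on Mumford's relation.

\section{Determinantal section}

\subsection{Admissible covers and their Galois closures}

We work over $\C$ and write divisor classes additively, with rational coefficients. Fix $g\geq0$ and $d\geq2$ with $n=2g+2d-2\geq4$, and put $N=d!$. Let $\Hb_{g,d}$ be the stack of admissible covers $C\to P$ of degree $d$. Here $C$ is a connected nodal curve of genus $g$, and $P$ is a stable rational curve with $n$ ordered marked points, over which the cover is simply branched.

At a general point of a boundary divisor, $P$ has two components, carrying $k$ and $n-k$ marked points. Let $\mu=[m_1,\dots,m_r]$ be the ramification type over the node, and put
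$$
m={\rm l.c.m.}\{m_1,\dots,m_r\},\qquad c(\mu)=d-\sum_{i=1}^r\frac1{m_i}\,.
$$
We use two standard facts (\cite[\S4]{HM}, \cite[\S\S3,4]{ACV}).

(a) Near such a point let $\e$ be an equation of the boundary of $\Mb_{0,n}$. Then $\Hb_{g,d}$ is given locally over $\Mb_{0,n}$ by
\begin{equation}\label{loc}
\zeta_1^{m_1}=\dots=\zeta_r^{m_r}=\e,
\end{equation}
where $\zeta_i$ is the smoothing parameter of the $i$-th node of $C$. On each branch of the normalization the boundary thus has the equation $t=0$, where $t^m=\e$.

(b) The normalization $B$ of $\Hb_{g,d}$ is a smooth stack. Over $B$ the Galois closure extends to a family of nodal curves $Z$ with an action of $S_d$, such that $P=Z/S_d$ and $C=Z/S_{d-1}$.

A general point $y\in Z$ is an ordering $p_1(y),\dots,p_d(y)$ of a fiber of $C\to P$, and by (b) each $p_j$ is a morphism $Z\to C$. Over every marked point $Z$ has $N/2$ points, all simply ramified. They form a finite \'etale cover $W$ of $B$. At a point $y\in W$ exactly two of the $p_j(y)$ coincide.

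Contracting $P$ with respect to its first three marked points, and sending these to $0,1,2$, we get a map $P\to\Pl$. Denote by
$$
f:C\to\Pl,\qquad h:Z\to\Pl,\qquad z_1,\dots,z_n:B\to\Pl
$$
the induced maps and the images of the marked points. Removing a closed subset of codimension two does not change $\Pic(B)$. So we may assume that $P$ has at most one node, and that all $z_i$ are finite when it has one. In that case one component $P_1\subset P$ is contracted to a finite point, and the other maps isomorphically to $\Pl$. We let $k$ be the number of marked points on $P_1$, and write $C_1,Z_1$ for the smooth, possibly disconnected, curves lying over $P_1$.

\subsection{Definition of the section}

We recall the determinant of a complex \cite[Chapters I, II]{KM}. Let $\pi:X\to B$ be proper, and let $\K$ be a bounded complex of coherent sheaves on $X$, flat over $B$. Locally $R\pi_*\K$ is a bounded complex of vector bundles. The alternating product of their determinants is a line bundle $\lambda(\K)$, additive in exact sequences. In particular $\lambda(\K)=\sum(-1)^i\lambda(\K^i)$.

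If $R\pi_*\K$ is generically exact, then $\lambda(\K)$ has a canonical rational section, invertible wherever $R\pi_*\K$ is exact. (For two vector bundles in degrees $-1,0$ it is the determinant of a square matrix.) This section commutes with restriction to smooth curves meeting the exact locus, and on such a curve its order at a point $b$ equals
\begin{equation}\label{len}
\sum_i(-1)^i\dim_\C\,(R^i\pi_*\K)_b\,.
\end{equation}
By Serre duality, $\lambda(\Oc_C)$ is the Hodge class $\lambda$. We put $\lambda_Z=\lambda(\Oc_Z)$.

Now take $X=C\times_BZ$, and let $\Gamma_j\subset X$ be the graph of $p_j$. Consider the complex of $B$-flat sheaves, in degrees $-1,0,1,2$,
\begin{equation}\label{K}
\K:\quad f^*\Oc(-1)\boxtimes h^*\Oc(-1)\xrightarrow{\;f(x)-h(y)\;}\Oc_X\longrightarrow
\bigoplus_{j=1}^d\Oc_{\Gamma_j}\longrightarrow\Oc_W\,.
\end{equation}
The first arrow is the pullback of the equation of the diagonal in $\Pl\times\Pl$, and the second is restriction. For the third, a point $y\in W$ with $p_i(y)=p_j(y)$, $i<j$, is viewed as a point of $\Gamma_i\cap\Gamma_j$, and there $(\phi_1,\dots,\phi_d)$ is sent to $\phi_i-\phi_j$.

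\begin{lemma}\label{exact}
The complex $\K$ is exact outside the surfaces $C_1\times Z_1$ in the boundary fibers of $X$.
\end{lemma}

\begin{proof}
Let $(x,y)$ lie outside these surfaces. If $f(x)\neq h(y)$, the first arrow is invertible and the last two terms vanish. If $f(x)=h(y)$, then neither $x$ nor $y$ lies over $P_1$, and there are two cases. If $f$ is unramified at $x$, a single graph passes through $(x,y)$, and $f-h$ is its equation. Otherwise $f=z_l+\xi^2$ and $h=z_l+\eta^2$ in suitable local coordinates, so that $f-h=(\xi-\eta)(\xi+\eta)$ is the equation of two graphs crossing along $W$. A function on their union is the same as a pair of functions that agree on $W$.
\end{proof}

Consequently, the canonical section $\sigma$ of $\lambda(\K)$ has neither zeros nor poles away from the boundary of $B$. We call it the {\em determinantal section}.

\subsection{The line bundle of the section}

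Denote by $L$ the sum of the polar divisors of $z_1,\dots,z_n$ on $B$.

\begin{lemma}\label{class}
We have $\lambda(\K)=N\left(\lambda+\frac n4\,L\right)$.
\end{lemma}

\begin{proof}
For a finite flat cover $F\to B$, the discriminant of the trace form is a section of the line bundle $-2\lambda(\Oc_F)$. For the \'etale cover $W$ this gives $\lambda(\Oc_W)=0$. The cover $f^{-1}(\infty)\to B$ has one simple ramification $\xi^2=1/z_i$ over the polar divisor of each $z_i$, and $h^{-1}(\infty)\to B$ has $N/2$ of them. Their discriminant divisors are thus $L$ and $\frac N2L$. Since $f^*\Oc(-1)$ and $h^*\Oc(-1)$ are the ideals of $f^{-1}(\infty)$ and $h^{-1}(\infty)$, we get
$$
\lambda(f^*\Oc(-1))=\lambda+\tfrac12L,\qquad \lambda(h^*\Oc(-1))=\lambda_Z+\tfrac N4L .
$$
By Riemann--Hurwitz, these two sheaves have fiberwise Euler characteristics $-\frac n2$ and $-\frac{nN}4$, while $\chi(\Oc_C)=d-\frac n2$ and $\chi(\Oc_Z)=N-\frac{nN}4$.

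Taking determinants in the K\"unneth formula gives
$\lambda(\F\boxtimes\G)=\chi(\G)\lambda(\F)+\chi(\F)\lambda(\G)$.
As $\Gamma_j\cong Z$, the alternating sum over (\ref{K}) is
$$
\tfrac{nN}4\left(\lambda+\tfrac12L\right)+\tfrac n2\left(\lambda_Z+\tfrac N4L\right)
+\left(N-\tfrac{nN}4\right)\lambda+\left(d-\tfrac n2\right)\lambda_Z-d\lambda_Z .
$$
The class $\lambda_Z$ cancels, and what remains is $N\lambda+\frac{nN}4L$.
\end{proof}

\section{Divisor of the determinantal section}

\subsection{A homogeneous model near the boundary}

Take a general point of an irreducible boundary divisor $\Delta\subset B$, and translate the coordinate $z$ on $\Pl$ so that $P_1$ is contracted to $z=0$. Let $w$ be a coordinate on $P_1$ with the node at $w=\infty$, and let $a_i$, $i\in I$, be the $k$ marked points on $P_1$.\footnote{If $I$ contains one of the indices $1,2,3$, we choose $w$ so that the corresponding $a_i$ is $0$.} By (a), setting $z_i=t^ma_i$ for $i\in I$ and keeping the other $z_i$ fixed defines a curve in $B$ through our point, transversal to $\Delta$ and with local parameter $t$. We restrict all families to this curve.

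Near $P_1$ the surface $P$ coincides with
$$
P'=\overline{\{z=t^mw\}}\subset\A^1_z\times\Pl_w\times\A^1_t .
$$
Let $C'$ and $Z'$ be the normalized pullbacks of $C_1$ and $Z_1$ under the projection $w:P'\to P_1$. They are flat over the $t$-line and inherit the maps $p_j$. Hence (\ref{K}) defines a complex $\K'$ on $X'=C'\times_{\A^1_t}Z'$. The proof of Lemma \ref{exact} shows that $\K'$ is exact outside $C_1\times Z_1$.

\begin{lemma}\label{model}
The complexes $\K$ and $\K'$ are isomorphic on an analytic neighborhood of $C_1\times Z_1$.
\end{lemma}

\begin{proof}
Let $U\subset P'$ be given by $|z|,|t|<\rho$, with $\rho$ small. The surfaces $C,Z,C',Z'$ are normal and finite over $U$. So they are determined by their restrictions to $U^\circ=\{w\neq\infty,\ w\neq a_i\}\subset U$, which are unramified covers. Shrinking $t$ with $w$ fixed is a deformation retraction of $U^\circ$ onto $U^\circ\cap P_1$. Over the latter set $(C,Z,p_j)$ and $(C',Z',p_j)$ agree by construction.
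\end{proof}

The advantage of the model is its $\C^*$-action, for which $z,w,t$ have degrees $m,0,1$. The first arrow of $\K'$ raises degrees by $m$, and the other two preserve them.

\subsection{Order of the section along the boundary}

\begin{theorem}\label{order}
The order of the determinantal section along $\Delta$ is
$$
{\rm ord}_\Delta\,\sigma=mN\left(\frac{k^2}8-\frac{c(\mu)}{12}\right).
$$
\end{theorem}

\begin{proof}
For a $\C^*$-equivariant sheaf or complex $\F$, consider the Hilbert series
$$
\Phi(\F)=\sum_{i,j}(-1)^i\dim H^i(\F)_j\;q^j,
$$
where the subscript $j$ denotes the part of degree $j$ in (hyper)cohomology. The cohomology sheaves of $\K'$ are supported on the projective surface $C_1\times Z_1$, so $\Phi(\K')$ is a Laurent polynomial. Its value at $q=1$ is the alternating sum of the Euler characteristics of these sheaves. By Lemma \ref{model} and (\ref{len}), this value is ${\rm ord}_\Delta\,\sigma$.

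Let $\Phi_C$ and $\Phi_Z$ be the Hilbert series of the structure sheaves of the fibers of $C'$ and $Z'$ over $t=0$. Multiplication by $t$ has degree one and is injective on each term of $\K'$. Therefore $(1-q)\Phi(\K')=\Phi(\K'|_{t=0})$. Computing the right-hand side term by term with the K\"unneth formula, we find
\begin{equation}\label{hs}
(1-q)\,\Phi(\K')=-q^m\Phi_C\Phi_Z+\Phi_C\Phi_Z-d\,\Phi_Z+\frac{kN}2\,.
\end{equation}

Near the $i$-th pole of $w$ on $C_1$ write $w=v^{-m_i}$. The normalization of $zv^{m_i}=t^m$ is $uv=t^{m/m_i}$, where $u^{m_i}=z$. So the fiber of $C'$ over $t=0$ is $C_1$ with $r$ affine lines attached, and the $i$-th line contributes the functions $u,u^2,\dots$, with $u$ of degree $m/m_i$. By Riemann--Hurwitz, $\chi(\Oc_{C_1})=(d+r-k)/2$. Putting $q=e^{-s/m}$, we obtain
$$
\Phi_C=\frac{d+r-k}2+\sum_{i=1}^r\frac1{e^{s/m_i}-1}
=\frac ds+\frac{d-k}2+\frac s{12}\sum_{i=1}^r\frac1{m_i}+O(s^2).
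$$
The same holds for $\Phi_Z$, with the degree $d$ replaced by $N$, the number $k$ of finite ramification points by $kN/2$, and the $m_i$ by the pole orders on $Z_1$. In terms of $\theta=1-q^m$, for which $\frac1\theta=\frac1s+\frac12+\frac s{12}+O(s^2)$, this reads
$$
\Phi_C-\frac d\theta=-\frac k2-\frac{c(\mu)}{12}\,\theta+O(\theta^2),\qquad
\theta\,\Phi_Z=N-\frac{kN}4\,\theta+O(\theta^2).
$$
Hence the right-hand side of (\ref{hs}) is
$$
\left(\Phi_C-\frac d\theta\right)\theta\,\Phi_Z+\frac{kN}2
=N\left(\frac{k^2}8-\frac{c(\mu)}{12}\right)\theta+O(\theta^2).
$$
It remains to divide by $1-q$ and note that $\theta/(1-q)\to m$ as $q\to1$.
\end{proof}

\subsection{Relations between the divisors}

For $2\leq k\leq g+d-1$ let $\delta_\mu^{(k)}$ be the class of the reduced boundary divisor of $\Hb_{g,d}$ on which the marked points split as $k+(n-k)$ and the ramification type over the node is $\mu$. It is a class on the stack, so on the coarse space its components carry the weights $1/|{\rm Aut}|$.

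\begin{theorem}\label{mainthm}
{\rm (Kokotov--Korotkin--Zograf)} In $\Pic(B)\otimes\Q$ we have
\begin{equation}\label{norm}
\lambda=\sum_\Delta m\left(\frac{k(n-k)}{8(n-1)}-\frac{c(\mu)}{12}\right)\Delta,
\end{equation}
where $\Delta$ runs over the irreducible boundary divisors. Consequently, on $\Hb_{g,d}$,
\begin{equation}\label{main}
\lambda=\sum_{k=2}^{g+d-1}\sum_{\mu=[m_1,\dots,m_r]}\prod_{i=1}^rm_i
\left(\frac{k(n-k)}{8(n-1)}-\frac1{12}\left(d-\sum_{i=1}^r\frac1{m_i}\right)\right)\delta_\mu^{(k)}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{class} and Theorem \ref{order}, the divisor of $\sigma$ gives the relation
$$
\lambda+\frac n4\,L=\sum_\Delta m\left(\frac{k^2}8-\frac{c(\mu)}{12}\right)\Delta .
$$
The divisor of the rational function $V=\prod_{i<j}(z_i-z_j)$ gives
$$
(n-1)\,L=\sum_\Delta m\,\frac{k(k-1)}2\,\Delta .
$$
Eliminating $L$ and using $(n-1)k^2-nk(k-1)=k(n-k)$, we get (\ref{norm}).

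The coefficients are symmetric in $k$ and $n-k$, so we may relabel the divisors to have $k\leq n/2=g+d-1$. Locally $m\Delta$ is the divisor of $\e$. On (\ref{loc}) the function $\e$ vanishes with multiplicity $\dim\C[\zeta_1,\dots,\zeta_r]/(\zeta_1^{m_1},\dots,\zeta_r^{m_r})=\prod m_i$. Pushing (\ref{norm}) forward to $\Hb_{g,d}$ therefore yields (\ref{main}).
\end{proof}

This completes the proof of the formula. Two comments relate it to the earlier ones.

The first concerns the tau function $\tau$ of \cite{KKZ}. Its asymptotics \cite[Theorem 2]{KKZ}, which we neither use nor reprove, says that $\tau$ has order $3k-2c(\mu)$ in $\e$. Hence $\tau V^6$ has order $3k^2-2c(\mu)$, and $\sigma^{24}$ has the same boundary orders as $(\tau V^6)^N$. In this sense $\sigma$ is an algebraic substitute for $\tau$.

The second concerns Mumford's relation. For a family of nodal curves over any base, let $\kappa=\langle\omega,\omega\rangle$ be the Deligne self-pairing of the dualizing sheaf \cite[Chapter XIII]{ACG}, and let $\delta$ be the class of the nodes. As in \cite{KKZ} and \cite{GK}, we reached (\ref{main}) by summing over the branches of $\Hb_{g,d}$. One may also ask for an identity of line bundles on this non-normal stack, reading $\prod m_i\,\delta_\mu^{(k)}$ as the Cartier divisor $E_\mu^{(k)}$ cut out by the smoothing parameters of the nodes of $P$ of type $(k,\mu)$. Both statements follow from Theorem \ref{mainthm} and the computation of $\kappa+\delta$ in \cite{GK}.

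\begin{corollary}
For $g\geq2$ we have $12\lambda=\kappa+\delta$ in $\Pic(\Mb_g)\otimes\Q$. For every $g$, formula (\ref{main}) holds for line bundles, that is, in $\Pic(\Hb_{g,d})\otimes\Q$.
\end{corollary}

\begin{proof}
We repeat the computation of \cite{GK} with Deligne pairings on $\Hb_{g,d}$. Let $\varphi:C\to P$ be the universal cover, $x_i$ its ramification sections, and $\psi_i$ the cotangent classes at the marked points of $P$. Then $\omega_C=\varphi^*\omega_P+\sum x_i$, with $\langle\varphi^*\omega_P,x_i\rangle=\psi_i$ and $\langle x_i,x_i\rangle=-\psi_i/2$. So $\kappa=d\langle\omega_P,\omega_P\rangle+\frac32\sum\psi_i$. The standard relations on $\Mb_{0,n}$ (see \cite[\S\S2,4]{GK}) and (\ref{loc}) give
$$
\langle\omega_P,\omega_P\rangle=-\sum E_\mu^{(k)},\quad
\sum\psi_i=\sum\frac{k(n-k)}{n-1}E_\mu^{(k)},\quad
\delta=\sum\,(d-c(\mu))E_\mu^{(k)}.
$$
Thus $\kappa+\delta$ is 12 times the right-hand side of (\ref{main}). By (\ref{norm}), the class $12\lambda-\kappa-\delta$ vanishes on $B$.

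This class is unchanged by stabilization. Indeed, on the smooth stack of nodal pointed curves it suffices to check this in codimension one. There stabilization blows down a $(-1)$-curve, which preserves $\lambda$, raises $\kappa$ by one and lowers $\delta$ by one. So the class is pulled back from $\Mb=\Mb_g$. For $g=1$ or $0$ we mark the first ramification points and take $\Mb=\Mb_{1,1}$ or $\Mb_{0,3}$ instead.

For large $d$ the proper map $B\to\Mb$ is surjective, so pullback along it is injective on $\Pic\otimes\Q$. Hence $12\lambda-\kappa-\delta$ vanishes on $\Mb$, and therefore on $\Hb_{g,d}$ for every $d$.
\end{proof}

\end{document}
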